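# A short proof of Sun's theorem on 56 universal sums of three quadratic polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A tuple $(a,b,c,d,e,f)$ is *universal over* $\mathbb N$ if every $n\in\mathbb N$ can be written as
$$\frac{x(ax+b)}2+\frac{y(cy+d)}2+\frac{z(ez+f)}2\qquad(x,y,z\in\mathbb N).$$

**Theorem** (Z.-W. Sun [9, Theorem 1.1]). *The 56 tuples in the following table are universal over $\mathbb N$.*

The last column is explained in Section 2.

| Row | Tuples | $k$ | Sumset |
|---|---|---|---|
| 1 | $(1,2k+1,1,1,1,1)$, $(2,2,2,0,1,2k+1)$ | 1–4 | $\Delta_k+\Delta_0+\Delta_0$ |
| 2 | $(1,2k+1,1,3,1,1)$ | 1–3 | $\Delta_k+\Delta_1+\Delta_0$ |
| 3 | $(2,4k+2,2,0,1,1)$ | 1–3 | $2\Delta_k+S_0+\Delta_0$ |
| 4 | $(2,4k+2,2,0,1,3)$ | 1–2 | $2\Delta_k+S_0+\Delta_1$ |
| 5 | $(2,4,2,2,1,1)$ | | $S_1+2\Delta_0+\Delta_0$ |
| 6 | $(2,0,1,2k+1,1,1)$ | 1–7 | $\Delta_k+S_0+\Delta_0$ |
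| 7 | $(2,0,1,2k+1,1,3)$ | 1–6 | $\Delta_k+S_0+\Delta_1$ |
| 8 | $(2,4k,1,1,1,1)$, $(2,4k,2,2,2,0)$ | 1–2 | $S_k+S_0+2\Delta_0$ |
| 9 | $(2,6,2,2,1,1)$ | | $2\Delta_1+2\Delta_0+\Delta_0$ |
| 10 | $(2,2,1,2k+1,1,1)$ | 1–3 | $\Delta_k+\Delta_0+2\Delta_0$ |
| 11 | $(2,6,1,1,1,1)$, $(2,6,2,2,2,0)$ | | $2\Delta_1+2\Delta_0+S_0$ |
| 12 | $(2,6,1,3,1,1)$ | | $2\Delta_1+\Delta_1+\Delta_0$ |
| 13 | $(4,4,1,3,1,1)$ | | $\Delta_1+\Delta_0+4\Delta_0$ |
| 14 | $(4,0,1,2k+1,1,1)$ | 1–3 | $\Delta_k+\Delta_0+2S_0$ |
| 15 | $(8,0,1,3,1,1)$ | | $\Delta_1+\Delta_0+4S_0$ |
| 16 | $(2,4k,2,0,1,3)$ | 0–3 | $S_k+S_0+\Delta_1$ |
| 17 | $(2,4k,2,0,1,1)$ | 1–3 | $S_k+S_0+\Delta_0$ |
| 18 | $(3,6k+3,2,0,1,3)$ | 0–1 | $3\Delta_k+S_0+\Delta_1$ |
| 19 | $(3,9,2,0,1,1)$ | | $3\Delta_1+S_0+\Delta_0$ |

**Previous work.** The only proof I know is Sun's. Later papers concern universality over $\mathbb Z$ [10] or another tuple over $\mathbb N$ [4]. Sun's proof has twelve parts. Eight of them depend on complete lists of imaginary quadratic fields of small class number, in one part up to class number 8. The proof also uses Gauss's class number formula for sums of three squares, formulas of Hurwitz and of Cooper–Lam, and a theorem of Oh and Sun [7].

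**What is new.** The proof below is shorter and needs less.

* Fifty tuples are proved from nineteenth-century textbook facts alone.
* The other six need one further statement, Lemma 2, which is read off from a published list. That list is deep, since it rests on class numbers 1, 2 and 4. However, Section 5 shows that the Theorem implies Lemma 2, so every proof must establish this much.
* Class numbers above 4 and the results of Hurwitz, Cooper–Lam and Oh–Sun are not used. All finite checks are displayed and can be done by hand.
* The proof repairs a miscount in the last part of Sun's argument (see Section 5).

The main idea is that each row asks for a representation by three squares, and for most rows at most one representation is unsuitable. It then suffices to find a second representation, and there is no need to count them all. The changes of variables are the standard ones used in [6, 8, 9].

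## 2. Reformulation and small values

Put $T_x=x(x+1)/2$, so that $T_{-1-x}=T_x$. Let
$$\Delta_k=\{T_x:x\ge k\},\qquad S_k=\{x^2:x\ge k\},\qquad cX=\{cx:x\in X\}.$$
Intervals are intervals of integers. Call a subset of $\mathbb N$ *full* if it contains every integer from its minimum on.

Euler's identity is
$$x^2+2T_y=T_{y+x}+T_{y-x}.\tag{1}$$
Conversely, for $i\ge j\ge0$ we have $T_i+T_j=x^2+2T_y$, where
$$(x,y)=\Big(\frac{i-j}2,\frac{i+j}2\Big)\quad\text{or}\quad\Big(\frac{i+j+1}2,\frac{i-j-1}2\Big)\tag{2}$$
according as $i-j$ is even or odd. Thus $\Delta_0+\Delta_0=S_0+2\Delta_0$.

We also have $x(x+2k+1)/2=T_{x+k}-T_k$ and $x(x+2k)=(x+k)^2-k^2$. So **the Theorem says that each sumset in the table is full.**

Let $B_j=S_0+\Delta_j$. In $[0,45]$, the set $B_0$ misses only
$$8,\ 13,\ 18,\ 20,\ 23,\ 27,\ 33,\ 34,\ 38,\ 41,\ 43,$$
and $B_1$ misses only these numbers, $0$ and $9$. Also $\Delta_0+\Delta_0\supset[0,4]$ and $\Delta_1+\Delta_0\supset[1,3]$. Both $\Delta_0+2\Delta_0$ and $\Delta_0+2S_0$ contain $[0,3]$.

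Suppose $X+B$ is full and we adjoin $\min X-g$ to $X$. The sum stays full if $B$ begins with $g$ consecutive integers. By the preceding paragraph, **only the largest $k$ in each row needs proof**. Taking $g=1$ shows that rows 17 and 19 follow from rows 16 and 18.

For the largest $k$, the same data cover all the small values we shall need:

| Row | Small values |
|---|---|
| 1 | $[10,18]\subset\{10,15\}+[0,4]$ |
| 2 | $[7,9]=6+[1,3]$ |
| 3 | $[12,45]\subset\{12,20\}+B_0$ |
| 4 | $[7,45]\subset\{6,12,20\}+B_1$ |
| 6 | $[28,72]\subset\{28,36,45\}+B_0$ |
| 7 | $[22,66]\subset\{21,28,36\}+B_1$ |
| 10, 14 | $[6,12]\subset\{6,10\}+[0,3]$ |
| 16 | $[10,54]\subset\{9,16,25,36\}+B_1$ |

## 3. Second representations

A *triple* is an element $(a,b,c)\in\mathbb Z^3$, taken up to order and signs. Its *norm* is $a^2+b^2+c^2$. A triple is *solitary* if no other triple has the same norm.

We use the familiar descriptions of the values of $x^2+y^2$ and $x^2-xy+y^2$, the arithmetic of $\mathbb Z[\sqrt2]$, and four classical facts.

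**(T) Three squares** [5, Art. 291]. Every positive $N\not\equiv0,4,7\pmod 8$ is the norm of a triple whose entries have greatest common divisor 1.

**(R) Reflection.** If $a+b+c=3h$, then $(2h-a,2h-b,2h-c)$ has the same norm as $(a,b,c)$. If the norm is not $1$ modulo $3$, then $0$, $2$ or $3$ entries are prime to $3$. In that case the signs can be chosen so that $3\mid a+b+c$.

**(J) Jacobi's identity.** Summing over $x,y\in\mathbb Z$ and $z\in\mathbb N$,
$$\sum_{x^2+y^2+T_z=n}(-1)^{x+y}=\begin{cases}(-1)^m(2m+1)&\text{if }n=T_m,\ m\in\mathbb N,\\0&\text{otherwise.}\end{cases}$$
The sign of a term is $(-1)^{n-T_z}$, so it depends only on $z$. The identity follows at once from the formulas of Gauss and Jacobi [1, §10.4]:
$$\sum_{x\in\mathbb Z}(-1)^xq^{x^2}=\prod_{j\ge1}\frac{1-q^j}{1+q^j},\qquad \sum_{z\ge0}q^{T_z}=\prod_{j\ge1}(1-q^j)(1+q^j)^2,$$
$$\prod_{j\ge1}(1-q^j)^3=\sum_{m\ge0}(-1)^m(2m+1)q^{T_m}.$$
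Its use for sums of this kind comes from [8].

**(D) Dirichlet's formula** [11, §§8, 12]. Let $d\in\{2,10,14,34\}$. The principal genus of discriminant $-4d$ consists of $x^2+dy^2$ and, for $d=14,34$, also $2x^2+(d/2)y^2$. Suppose one of these forms represents $M$ with $\gcd(x,y)=1$, and put $m=M/\gcd(M,d)$. Then the total number of representations of $M$ by these forms is twice the number of divisors of $m$. In particular, it exceeds 4 if $m$ is composite.

**Lemma 1.** *None of the following triples is solitary:*

(a) *a triple whose norm $N>1$ is $1$ modulo $8$, or is neither squarefree nor divisible by $4$;*

(b) *$(t,1,1)$ with $t\ge4$, and $(t-1,t,t+1)$ with $t\ge3$;*

(c) *$(t,a,b)$ with $4\mid t$, $t\ge8$ and $a,b\in\{1,3,5\}$.*

*Proof.* (a) Suppose $N=8n+1$ is the norm of a solitary triple. The triples of norm $N$ are the triples $(2x+2y,2x-2y,2z+1)$ with $x^2+y^2+T_z=n$. So all terms in (J) have the same $z$, and their sum is nonzero. Hence $n=T_m$, and the only solution is $(0,0,m)$. The sum is then $1$, so $m=0$ and $N=1$.

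If $4\nmid N$ and $e^2\mid N$ with $e>1$, apply (T) to $N$ and to $N/e^2$. This gives triples of norm $N$ with greatest common divisors $1$ and $e$.

(b) For $b\in\{1,5\}$, (R) applies to $(t,b,1)$. The new entries have absolute value at most $(2t+2b+1)/3$, which is less than $t$ if $t>2b+1$.

In $(t-1,t,t+1)$, negate the entry $c$ divisible by $3$ and reflect. One new entry is $2t-c/3>t+1$.

(c) By (a), we may assume that the norm $N$ is squarefree. This excludes $(8,5,1)$, and $(t,5,1)$ with $t\ge12$ was treated in the proof of (b). Each remaining triple has one of the shapes
$$(x,y,y),\qquad(x,3y,y),\qquad(x,5y,3y),$$
with $x=t$ and norm $x^2+dy^2$, where $d=2,10,34$ respectively. Since $N\equiv2\pmod8$, we have $m=N/\gcd(N,d)\equiv1\pmod4$.

If $m$ is $1$ or prime, then $N$ is a sum of two squares. This gives a triple with a zero entry, which is new.

If $m$ is composite, (D) gives either a triple of the same shape with even entry $x\ne\pm t$, or, for $d=34$,
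$$N=2x^2+17y^2=(x+2y)^2+(x-2y)^2+(3y)^2.$$
Here $y$ is even. This triple is not $(t,5,3)$, because $|3y|=t$ would give $|x|+2|y|>5$. ∎

The only modern input is the following theorem of Bateman–Grosswald [3] and Arno [2, Theorem 8].

**(U)** The norms congruent to $1$ or $2$ modulo $4$ of solitary triples are
$$1,2,5,6,10,13,14,21,22,30,37,42,46,58,70,78,93,133,142,190,253.$$

**Lemma 2.** *The triples $(t,1,0)$ and $(t,2,0)$ with odd $t\ge5$, and $(t-3,t,t+3)$ with even $t\ge4$, are not solitary.*

*Proof.* Their norms up to $253$ are $26,50,82,122,170,226$; then $29,53,85,125,173,229$; and $66,126,210$. None is listed in (U). ∎

Lemma 2 is used only for six tuples: those in row 8 with $k=2$, row 18 with $k=1$, and rows 9, 12 and 19.

## 4. Proof of the Theorem

In each line below, a triple of the given norm exists by (T). Reduction modulo $8$ shows that every such triple has the stated shape.

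| Norm | Triple | Representation of $n$ |
|---|---|---|
| $8n+3$ | $(2a+1,2b+1,2c+1)$ | $T_a+T_b+T_c$ |
| $4n+1$ | $(2z+1,2x,2y)$ | $x^2+y^2+2T_z$ |
| $4n+2$ | $(2x,2a+1,2b+1)$ | $x^2+2T_a+2T_b$ |
| $8n+2$ | $(4x,2a+1,2b+1)$ | $2x^2+T_a+T_b$ |
| $8n+1$ | $(2z+1,2x+2y,2x-2y)$ | $x^2+y^2+T_z$ |

In Steps 1–3 the variables are nonnegative. We repeatedly use this principle: *if at most one triple of a given norm is unsuitable, and that triple is not solitary, then a suitable triple exists.*

### Step 1. Norm $8n+3$: rows 1–5

Write $n=T_a+T_b+T_c$ with $a\ge b\ge c$. For $n\ge2$ we may take $b\ge1$, since the only unsuitable triple is $(t,1,1)$ with $t\ge5$, and Lemma 1(b) applies.

*Rows 1 and 2.* We have $a\ge4$ if $n>18$, and $a\ge3$ if $n>9$.

*Rows 3 and 4.* Let $n>45$, so that $a\ge6$. We want a pair of indices for which (2) gives $y\ge3$, while the third index is positive. The pair $(a,c)$ works unless $a-c\in\{1,3,5\}$.

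In that case $c\ge1$. If $b\equiv a\pmod2$, the pair $(a,b)$ works. Otherwise $b\equiv c\pmod2$, and $(b,c)$ works, because $b+c\le4$ would give $a\le7$ and $n\le35$.

*Row 5.* By (2), we need only two unequal indices. For $n\ge1$, the only unsuitable triple is $(t,t,t)$ with odd $t\ge3$. Lemma 1(a) applies.

### Step 2. Norm $4n+1$: rows 6–9

Write $n=x^2+y^2+2T_z=x^2+T_{z+y}+T_{z-y}$.

*Row 6.* Take $y\ge x$. Then $n\le2(y+z)^2$, so $n>72$ gives $y+z\ge7$.

*Row 7.* Let $n>66$. We have $T_{z-y}=0$ exactly when $y\in\{z,z+1\}$. If both $x$ and $y$ lie in $\{z,z+1\}$, then $n$ is one of
$$3z^2+z,\qquad3z^2+3z+1,\qquad3z^2+5z+2.$$
These numbers are all distinct as $z$ ranges over $\mathbb N$, so at most one triple has this property. It is not solitary, by Lemma 1(a) if $x=y$ and by Lemma 1(b) otherwise.

We may therefore assume $y\notin\{z,z+1\}$. If $y+z\ge6$, we are done. Otherwise $y^2+2T_z\le30$, so $x\ge7>z+1$, and we exchange $x$ and $y$.

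*Row 8.* Let $k\in\{1,2\}$ and $n\ge k^2$. A triple is unsuitable if $x,y<k$.

For even $n$, such a triple is $(t,0,0)$ or, when $k=2$, $(t,2,2)$. These two shapes share a norm only when $n=2$, which is excluded for $k=2$. So Lemma 1(a) applies. For odd $n$, an unsuitable triple occurs only when $k=2$. It is $(t,2,0)$ with $t\ge5$, and Lemma 2 applies.

*Row 9.* For $n\ge2$, row 8 gives $2n+1=x^2+y^2+2T_z$ with $x\ge2$. Put $x+y=2a+1$ and $|x-y|=2b+1$. Then $a\ge1$ and $n=2T_a+2T_b+T_z$.

### Step 3. Norms $4n+2$ and $8n+2$: rows 10–14

Write $n=x^2+2T_a+2T_b=T_{a+x}+T_{a-x}+2T_b$ with $a\ge b$.

*Row 10.* If $n>12$, then $a+x\ge3$.

*Row 11.* For $n\ge2$ we need $a\ge1$. The only unsuitable triple is $(t,1,1)$ with $t\ge4$, and Lemma 1(b) applies.

*Row 12.* For $n\ge3$ we need $a\ge1$ and $x^2+2T_b>0$, since then $x^2+2T_b\in\Delta_1+\Delta_0$ by (1). The unsuitable triples are $(t,1,1)$ with $t\ge4$ and $(t,1,0)$ with odd $t\ge5$. No two of them have the same norm, so Lemmas 1(b) and 2 apply.

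*Row 13.* For $n\ge1$, row 11 gives $2n+1=(2c+1)^2+2T_a+2T_b$ with $a\ge1$. Hence $n=T_a+T_b+4T_c$.

*Row 14.* Let $n>12$ and write $n=2x^2+T_a+T_b$. If $a,b\le2$, then $0\le n-2x^2\le6$ and $x\ge2$. These conditions determine $x$, and then $\{a,b\}$. So at most one triple is unsuitable, and Lemma 1(c) applies.

### Step 4. Norm $8n+1$: rows 15 and 16

*Row 15.* We first write $n\ge1$ as $x^2+y^2+2T_z$ with $x$ even. For odd $n$, any representation will do, after exchanging $x$ and $y$ if necessary.

For $n=2j$, we have $j=a^2+b^2+T_z$ with $a\equiv b\pmod2$. This is trivial if $j$ is triangular, and otherwise both signs occur in (J). Take $x=a+b$ and $y=a-b$.

If $y^2+2T_z>0$, apply (1). Otherwise $n=x^2=T_{|x|}+T_{|x|-1}$.

*Row 16.* Suppose $n>54$ and $n\notin S_3+S_0+\Delta_1$. Then each solution of $n=x^2+y^2+T_z$ is of one of two kinds:

* (I) $z=0$;
* (II) $s=x^2+y^2\le8$.

A solution of kind (II) has $z\ge10$. Hence all solutions of kind (II) have the same $z$ and $s$.

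If $n=T_m$, kind (II) contributes only $1$ to (J), so kind (I) occurs. Then $m(m+1)=2n$ is a sum of two squares. Since $m$ and $m+1$ are coprime, so is $m$. As $m\ge10$, the equation $n=m+T_{m-1}$ contradicts our supposition.

So $n$ is not triangular. By (J), both kinds occur, equally often and with opposite signs. In particular $n$ is a sum of two squares, and $s\in\{1,2,4,5,8\}$. Put $t=2z+1\ge21$ for kind (II). Then
$$\text{every triple of norm }8n+1=t^2+8s\text{ has odd entry }\pm1\text{ or }\pm t.\tag{3}$$
We contradict (3).

If $3\nmid n$, apply (R) to a triple of kind (II). Its even entries have absolute values summing to at most $8$. So the new odd entry has absolute value between $(t-16)/3>1$ and $(t+16)/3<t$.

If $3\mid n$, then $9\mid n$, so $t^2\equiv1+s\pmod9$. This forces $s=8$. Thus $n$ is odd and has exactly four representations as $x^2+y^2$, so $n=w^2$. Therefore
$$(t/3)^2-8(w/3)^2=-7.$$
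By unique factorization in $\mathbb Z[\sqrt2]$, after changing the signs of $t$ and $w$ if necessary,
$$t+w\sqrt8=3(1+\sqrt8)(3+\sqrt8)^j\qquad(j\in\mathbb Z).$$
The exponents $j=-1,0,1$ give $t=-15,3,33$. Also $(3+\sqrt8)^3=99+35\sqrt8$ is $-1$ modulo $5$ and $1$ modulo $7$. So, up to sign, $t$ is $5h$, $7h+3$ or $7h+2$ for some $h\in\mathbb Z$. In these three cases, $t^2+64$ is the norm of
$$(3h,\,4h,\,8),\qquad(3h-1,\,2h-6,\,6h+6),\qquad(3h-6,\,2h+4,\,6h+4).$$
The odd entries are $3t/5$, $(3t-16)/7$ and $(3t-48)/7$. Since $|t|\ge21$, each has absolute value strictly between $1$ and $|t|$. This contradicts (3).

### Step 5. Norm $12n+6$: row 18

Since $1,2,3\in B_1$, we may assume $n\ge4$. Put $M=2n+1\ge9$ and $Q(u,v)=u^2-uv+v^2$.

*It suffices to write $M=2x^2+q$, where $q$ is a value of $Q$ other than $1,3,7$.*

Indeed, $q$ is odd and $Q(u,v)=Q(v,u)=Q(u,u-v)$. So $q=Q(u,v)$ with $u,v$ odd and $|u|\ge v>0$. We have
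$$4q=(2u-v)^2+3v^2=(2v-u)^2+3u^2.$$
If $v\ge3$, both squares in the first expression exceed $1$. If $v=1$, then $u\ne1,-1,3$, so both squares in the second exceed $1$. Hence $4q=(2y+1)^2+3(2z+1)^2$ with $y,z\ge1$. This gives $n=x^2+T_y+3T_z$, as required.

By (T), $6M=a^2+b^2+c^2$. Choose signs so that $a\equiv b\equiv c\pmod3$. Then
$$M=2x^2+q,\qquad x=\frac{a+b+c}6\in\mathbb Z,\qquad q=Q\Big(\frac{b-a}3,\frac{c-a}3\Big).\tag{4}$$

Suppose $q=3$. Then $n=x^2+T_1$, which suffices for $k=0$. The triple is $(t-3,t,t+3)$, where $t=2|x|\ge4$ is determined by $M$. So for $k=1$, Lemma 2 supplies a triple with $q\ne3$.

It remains to treat $M=2x^2+r$ with $r\in\{1,7\}$. Put $m=M/\gcd(M,2r)$. Either $m=M$ or $m=14(x/7)^2+1$. In both cases $m\ge9$ and $m\equiv M\not\equiv2\pmod3$.

If $m$ is prime, then $m\equiv1\pmod3$. So $M$ is itself a value of $Q$, and we take $q=M$.

If $m$ is composite, (D) with $d=2r$ gives one of the following:

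* $M=2X^2+rY^2$ with $|Y|\ge3$. Take $q=rY^2$.
* $M=X^2+14Y^2$. Take $q=M-2Y^2=X^2+12Y^2=Q(X+2Y,4Y)$.

In each case $q$ is a value of $Q$ and $q\ge9$. This completes the proof of the Theorem. ∎

## 5. Two remarks

**The Theorem implies Lemma 2.** Let $t\ge5$ be odd. Row 12 at $n=(t^2-1)/4$ gives a triple of norm $t^2+1$ other than $(t,1,0)$. Row 8 with $k=2$, at $n=(t^2+3)/4$, gives a triple of norm $t^2+4$ other than $(t,2,0)$.

Now let $t\ge4$ be even. If $3\mid t$, Lemma 1(a) applies to $(t-3,t,t+3)$. Otherwise apply row 19 at $n=t^2/4+1$ and reverse the substitution (4). This gives a triple of norm $3t^2+18$ with $q\ge7$. Its entries are prime to $3$, so the signs in (4) are unique up to a common sign, and $q$ depends only on the triple. It therefore differs from $(t-3,t,t+3)$, which has $q=3$.

**A correction.** Part (l) of the proof in [9] asserts that, for $n\ge46$, the equation $12n+6=x^2+y^2+z^2$ has at most 16 exceptional solutions with $x$ even. These include the solutions with $\{|y|,|z|\}=\{|x+3\varepsilon|,|x+9\varepsilon|\}$ for some $\varepsilon=\pm1$. For $n=52$ there are 32 of them, since
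$$630=10^2+13^2+19^2=18^2+15^2+9^2.$$
This is the case $r=7$ of Step 5, which needs no such count.
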